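# The Sierra–Walton conjecture for Lie algebras of vector fields and of derivations of PI algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a Lie algebra over an arbitrary field, and suppose that $U(\mathfrak g)$ is noetherian. We prove that for each $n$, a single ideal of finite codimension lies in all subalgebras of codimension at most $n$, even after extension of scalars. Consequently no infinite-dimensional Lie algebra of algebraic, formal or smooth vector fields in finitely many variables has a noetherian enveloping algebra. The same holds for every infinite-dimensional Lie algebra of derivations of a finitely generated PI algebra, and for every infinite-dimensional simple Lie algebra with a proper subalgebra of finite codimension.

## 1. Introduction

Throughout, $k$ is a field of any characteristic. Associative algebras are unital, *affine* means finitely generated over $k$, and *PI* means satisfying a polynomial identity. For a field extension $K/k$ we write $\mathfrak g_K=K\otimes_k\mathfrak g$. By the antipode, left and right noetherianity are equivalent for $U(\mathfrak g)$.

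Amayo and Stewart [AS] asked whether $U(\mathfrak g)$ can be noetherian when $\dim\mathfrak g=\infty$. Sierra and Walton [SW] conjectured that it cannot.

### Previous results

In characteristic zero, $U(\mathfrak g)$ was known to be non-noetherian for the following infinite-dimensional Lie algebras.

* The Witt algebra (Sierra–Walton [SW]), and the Lie algebra of all vector fields on an affine curve (Buzaglo [Bu]).
* $\operatorname{Der}(A)$ and $\operatorname{Inn}(A)$ for affine $A$ (Bell–Buzaglo [BB1]).
* Subalgebras of $\operatorname{Der}k[x_1,\dots,x_n]$ of the maximal Gelfand–Kirillov dimension $n$ (Bell–Buzaglo [BB2]).
* Arbitrary subalgebras of the vector fields on an affine curve over an algebraically closed field (Buzaglo–Ingalls [BI]).
* Simple, and more generally perfect, $\mathbb Z^n$-graded Lie algebras with finite-dimensional components (Andruskiewitsch–Mathieu [AM], Mathieu [Ma]).

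Mathieu [Ma] also reduced the conjecture to three types of just-infinite Lie algebras, one of which is the simple ones. In positive characteristic, Summerfield and Topley [ST] treated restricted Lie algebras and graded Lie algebras of polylogarithmic growth.

### New results

**Theorem A.** *Suppose that $U(\mathfrak g)$ is noetherian. For each $n$ there is an ideal $\mathfrak g(n)$ of finite codimension in $\mathfrak g$ with the following property: for every field extension $K/k$, every $K$-subalgebra of $\mathfrak g_K$ of codimension at most $n$ contains $\mathfrak g(n)$.*

This gives the following strengthening of the main theorem of [BB1].

**Theorem B.** *Let $A$ be an affine $k$-algebra and let $\mathfrak g$ be any infinite-dimensional Lie subalgebra of $\operatorname{Der}(A)$. If $A$ is PI (for example, commutative), or if $\mathfrak g\supseteq\operatorname{Inn}(A)$, then $U(\mathfrak g)$ is not noetherian. Moreover, $U(\operatorname{Der}(A))$ is not noetherian whenever $\dim_kA=\infty$.*

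**Theorem C.** *Let $\mathfrak g$ be an infinite-dimensional Lie algebra over $k$. Then $U(\mathfrak g)$ is not noetherian in each of the following cases.*

1. *$\mathfrak g\subseteq\operatorname{Der}_k(F)$ for a field $F\supseteq k$, and $\dim_FF\mathfrak g<\infty$. This covers all Lie algebras of rational vector fields on an irreducible variety, and all $k$-subalgebras of $\bigoplus_{i=1}^nK[[x_1,\dots,x_n]]\partial_i$ for any $K\supseteq k$.*
2. *$k=\mathbb R$ and $\mathfrak g$ consists of smooth vector fields on a finite-dimensional manifold.*
3. *$\mathfrak g$ is a Lie subalgebra of a Poisson algebra that is affine as a commutative algebra.*
4. *$\mathfrak g$ is simple, and $\mathfrak g_K$ has a proper subalgebra of finite codimension for some $K\supseteq k$.*

Thus the non-noetherianity theorem of [BI] extends from curves to all dimensions, and the growth hypothesis in [BB2] is unnecessary. Both of these results, and that of [BB1], hold in every characteristic.

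We do not prove the full conjecture. It is equivalent to the first assertion of Theorem B with both alternative hypotheses removed. Indeed, a counterexample $\mathfrak g$ would be finitely generated with finite-dimensional centre, and its quotient by the centre embeds in $\operatorname{Der}(U(\mathfrak g))$.

### Method and credit

A subalgebra of finite codimension defines a filtration by "order of vanishing". In the essential case, we use alternating Lie polynomials to build an $\operatorname{ad}\mathfrak g$-stable space of quadratic elements of order at least two. We then show that noetherianity forbids such a space. The proof uses neither the Sierra–Walton theorem nor any classification of Lie algebras.

The filtration is the classical one of [GS], and in characteristic zero the ideal structure in Lemma 3.2 is known from the theory of primitive Lie algebras [Gu]. Playing alternation against order of vanishing is an idea of Razmyslov [Ra]. For the Witt algebra, quadratic elements of this kind are the "differentiators" of Billig and Futorny [BF]. PI theory is applied to the conjecture in [BB1] and [Ma], and Lemma 5.1 adapts an argument of [BB1].

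## 2. Preliminaries

Call $\mathfrak g$ *$U$-noetherian* if $U(\mathfrak g)$ is noetherian. We use the following standard lemma without further mention.

**Lemma 2.1.** *Subalgebras and quotients of a $U$-noetherian Lie algebra are $U$-noetherian and finitely generated. A solvable $U$-noetherian Lie algebra is finite-dimensional.*

*Proof.* Quotients are clearly $U$-noetherian. For a subalgebra $\mathfrak h$, the PBW theorem shows that $U(\mathfrak g)$ is free over $U(\mathfrak h)$ and that $\mathfrak hU(\mathfrak g)\cap\mathfrak g=\mathfrak h$. Hence $U(\mathfrak h)$ is noetherian, and ascending chains of subalgebras stabilize. The factors of the derived series are then finitely generated and abelian, so they are finite-dimensional. ∎

We need three results of PI theory; see [MR, Chapter 13] for background.

* **(P1)** If $R$ is prime PI with centre $Z$, then $R\otimes_Z\operatorname{Frac}Z$ is a finite-dimensional central simple algebra over $\operatorname{Frac}Z$ (Posner's theorem).
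* **(P2)** An affine PI algebra $R$ has finitely many minimal primes, and their intersection is nilpotent (Razmyslov–Kemer–Braun [Br]). By (P1), there is therefore a homomorphism $R\to M_d(K)$ with nilpotent kernel, for some $d$ and some field $K\supseteq k$.
* **(P3)** A tensor product of two PI algebras is PI (Regev [Re]).

**Lemma 2.2.** *Let $\mathfrak g$ be $U$-noetherian.*

(a) *If $\mathfrak g$ is a $k$-subalgebra of a finite-dimensional Lie algebra $\mathfrak f$ over a field $K\supseteq k$, then $\dim_k\mathfrak g<\infty$.*

(b) *Every Lie homomorphism from $\mathfrak g$ to an associative PI $k$-algebra has finite-dimensional image.*

(c) *If $\mathfrak g'$ is an ideal of finite codimension in $\mathfrak g$, and $\mathfrak g''$ is an ideal of finite codimension in $\mathfrak g'$, then $\mathfrak g''$ contains an ideal of finite codimension in $\mathfrak g$.*

*Proof.* (a) We may assume that $K$ is algebraically closed and that $\mathfrak f=K\mathfrak g$. Induct on $\dim_K\mathfrak f$. If $\mathfrak f$ has a nonzero proper ideal $\mathfrak n$, apply the induction hypothesis to $\mathfrak g\cap\mathfrak n$ and to the image of $\mathfrak g$ in $\mathfrak f/\mathfrak n$. The abelian case is Lemma 2.1.

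So let $\mathfrak f$ be simple, and let $R\subseteq\operatorname{End}_K\mathfrak f$ be the $k$-algebra generated by $\operatorname{ad}\mathfrak g$. By Burnside's theorem, $KR=\operatorname{End}_K\mathfrak f$. Hence $R$ is prime PI and its centre $Z$ lies in $K$. For $0\ne x\in\mathfrak g$, the space $Zx\subseteq\mathfrak g\cap Kx$ is an abelian subalgebra. So $Z$ is finite-dimensional over $k$, and is a field. By (P1), $R$ is finite-dimensional over $k$. Hence so is $\mathfrak g\cong\operatorname{ad}\mathfrak g$.

(b) The image generates an affine PI algebra. Map this algebra to $M_d(K)$ as in (P2). The resulting image of $\mathfrak g$ is finite-dimensional by (a). The part of the original image that lies in the kernel is a nilpotent Lie algebra, so it is also finite-dimensional.

(c) By the Ado–Iwasawa theorem, $\mathfrak g'/\mathfrak g''$ has a faithful representation of some finite dimension $d$. Let $J$ be the ideal of $U(\mathfrak g')$ generated by all values of the standard polynomial of degree $2d$. By the Amitsur–Levitzki theorem, $J$ kills this representation, so $\mathfrak g'\cap J\subseteq\mathfrak g''$. The polynomial is multilinear, so $J$ is stable under all derivations of $U(\mathfrak g')$. Thus $\mathfrak g'\cap J$ is an ideal of $\mathfrak g$. It has finite codimension by (b). ∎

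**Lemma 2.3.** *Let $K$ be a field, let $0\ne f\in K[t_1,\dots,t_N]$, let $\tau=t_1+\dots+t_N$, and let $D\ge1$. For some $m\geq 0$, the polynomial $\tau^mf$ contains a monomial all of whose exponents are at least $D$.*

*Proof.* Take new indeterminates $h_{il}$ for $1\le i\le N$ and $1\le l\le D$. Let $\nabla$ be the product of the $ND$ difference operators $p\mapsto p|_{t_i\to t_i+h_{il}}-p$. It kills every monomial having an exponent less than $D$. If the assertion fails, then for all $m$,
$$0=\nabla(\tau^mf)=\sum_h\pm\,\tau(t+h)^mf(t+h),$$
where $h$ runs over the $2^{ND}$ shifts that occur. The elements $\tau(t+h)$ are distinct. The Vandermonde determinant now gives $f=0$, a contradiction. ∎

## 3. The primitive case

In this section $K\supseteq k$ is uncountable and algebraically closed. Let $L$ be a Lie algebra over $K$ with a filtration $L=L_{-1}\supseteq L_0\supseteq L_1\supseteq\cdots$, and put $L_j=L$ for $j<-1$. Assume:

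* **(F1)** $[L_i,L_j]\subseteq L_{i+j}$, each $L_j$ has finite codimension, and $L=\varprojlim L/L_j$.
* **(F2)** $L_{j+1}=\{x\in L_j:[L,x]\subseteq L_j\}$ for all $j\ge0$.
* **(F3)** $L_0$ is a maximal proper subalgebra, and $\dim_KL=\infty$.

Topological terms refer to this filtration. Tensor products and enveloping algebras are not completed.

**Proposition 3.1.** *If $\mathfrak g\subseteq L$ is a $k$-subalgebra and $K\mathfrak g$ is dense in $L$, then $U_k(\mathfrak g)$ is not noetherian.*

Fix such a $\mathfrak g$. Write $U=U_K(L)$, with augmentation ideal $U_+$. Let $B$ and $B_+$ be the images in $U$ of $U_k(\mathfrak g)$ and of its augmentation ideal.

### 3.1. Ideals of $L$

Put $G_j=L_j/L_{j+1}$ and $n=\dim G_{-1}$. By (F2), the bracket embeds $G_j$ in $\operatorname{Hom}(G_{-1},G_{j-1})$ for $j\ge0$. Since $\dim L=\infty$, it follows that $G_j\ne0$ for all $j\ge-1$. It also follows that $G^\vee=\bigoplus_jG_j^*$ is generated by $G_{-1}^*$ as a module over the polynomial ring $\operatorname{Sym}(G_{-1})$, acting by transposes. In particular, $\dim L/L_{j+1}\le n(j+2)^n$.

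Let $d_1\le d_2\le\cdots$ be the degrees of a homogeneous basis of $\bigoplus_j G_j$, and put $s(N)=d_1+\dots+d_N$. The preceding remarks give
$$(i/n)^{1/n}-2\le d_i\le i.\tag{1}$$

**Lemma 3.2.**

(a) *There are $c\ge0$ and $\partial\in L$ such that $\operatorname{ad}\partial:G_{j+1}\to G_j$ is surjective for all $j\ge c$.*

(b) *Every nonzero ideal $I$ of $L$ satisfies $I+L_0=L$, and its closure contains $L_c$. Hence $L$ has a smallest nonzero closed ideal $S$, and $S\supseteq L_c$.*

(c) *No nonzero finite-dimensional subspace of $L$ is stable under $\operatorname{ad}S$. In particular, $S$ is not abelian, and $L\otimes L$ has no nonzero $S$-invariant element.*

*Proof.* (a) The elements of $G^\vee$ killed by a power of the ideal $(G_{-1})$ form a finite-dimensional graded submodule. The quotient has finitely many associated primes, none containing $G_{-1}$. Since $K$ is infinite, we can choose $\partial$ whose class in $G_{-1}$ avoids them all. This class acts injectively on $G_j^*$ for large $j$, which is the dual of the assertion.

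(b) By (F2), an ideal contained in $L_0$ lies in every $L_j$, so it is zero. Thus $I+L_0=L$ by (F3). Choose $\partial'\in I$ congruent to $\partial$ modulo $L_0$. For $j\ge c$ we get $L_j=[\partial',L_{j+1}]+L_{j+1}\subseteq I+L_{j+1}$. So the closure of $I$ contains $L_c$.

(c) If $E$ is finite-dimensional and $S$-stable, then so is $E+[x,E]$ for each $x\in L$. The sum of all such subspaces is therefore an ideal. If it is nonzero, (b) gives one such $E$ with $E+L_0=L$. For large $j$ we have $L_j\subseteq S$ and $[L_j,E]\subseteq E\cap L_{j-1}=0$. Then $[L,L_j]\subseteq L_j$, so $G_j=0$, a contradiction.

Finally, if $t\in L\otimes L$ is $S$-invariant, then $\{(\mathrm{id}\otimes\chi)t:\chi\in L^*\}$ is finite-dimensional and $S$-stable. Hence $t=0$. ∎

If $\mathfrak j$ is a nonzero ideal of $\mathfrak g$, then the closure of $K\mathfrak j$ is an ideal of $L$. Therefore
$$S\subseteq K\mathfrak j+L_r\quad\text{for all }r.\tag{2}$$

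### 3.2. A consequence of noetherianity

For $w\ge1$ put
$$T_w=L_w+\sum_{i+j=w}L_iL_j\subseteq U,\qquad F_w=\sum_{i+j=w}L_i\otimes L_j\subseteq L\otimes L.$$
These are decreasing filtrations, and in both sums it suffices to take $i,j\ge-1$. The adjoint action of $L_i$ maps $T_w$ into $T_{w+i}$ and $F_w$ into $F_{w+i}$. We also have $F_w/F_{w+1}=\bigoplus_{i+j=w}G_i\otimes G_j$. Moreover $\bigcap_wF_w=0$, because $F_{2j}$ maps to zero in $(L/L_j)^{\otimes2}$.

The reduced coproduct $\delta(u)=\Delta(u)-u\otimes1-1\otimes u$ restricts to an $L$-equivariant map $L+L\cdot L\to L\otimes L$. For $x,y\in L$ it satisfies
$$\delta(x)=0,\qquad\delta(xy)=x\otimes y+y\otimes x.$$
In particular $\delta(T_w)\subseteq F_w$.

**Lemma 3.3.** *Let $w\ge2$ and $u\in T_w\cap T_wU_+$. If $[L,u]\subseteq T_w$, then $u\in T_{w+1}$.*

*Proof.* Choose a basis of $L$ compatible with $L_{-1}\supseteq\dots\supseteq L_{w+1}$. The *weight* of a basis vector is the largest $j\le w+1$ such that it lies in $L_j$. Order the basis so that larger weights come first.

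For $1\le r\le w+1$, let $M_r\subseteq U(L_1)$ be spanned by the products of basis vectors of positive weight whose total weight is at least $r$. PBW straightening shows that $M_r$ is spanned by the ordered such products. Also $M_wM_1\subseteq M_{w+1}$.

Let $\pi:U\to U(L_1)$ be the projection that kills every ordered monomial involving a vector of weight $0$ or $-1$. It is left $U(L_1)$-linear, and $\pi(U_+)=M_1$.

Reordering a product in $L_iL_j$ with $i+j=w$ changes it by an element of $L_w$. So every element of $T_w$, and in particular $u$, has the form
$$u=u_++u',\qquad u'=\sum_by_b\,b.$$
Here $u_+\in M_w$ has PBW degree at most two, $b$ runs over the basis vectors of weight $0$ or $-1$, and $y_b\in L_{w-\operatorname{wt}b}$. This shows that $T_w\subseteq M_wU$. Since $u\in T_wU_+$, we obtain
$$u_+=\pi(u)\in\pi(M_wU_+)=M_wM_1\subseteq M_{w+1}.$$
As $u_+$ has PBW degree at most two, it lies in $T_{w+1}$. Consequently $[L,u']\subseteq T_w$.

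Let $t=\sum t_{i,j}$ be the class of $\delta(u')$ in $\bigoplus_{i+j=w}G_i\otimes G_j$. It is killed by every $x\in G_{-1}$, so
$$(\operatorname{ad}x\otimes1)\,t_{i,j}=-(1\otimes\operatorname{ad}x)\,t_{i-1,j+1}.$$
By (F2), if $i\ge0$ and $t_{i-1,j+1}=0$, then $t_{i,j}=0$. The form of $u'$ and the inequality $w\ge2$ give $t_{w-1,1}=0$. Hence $t_{w,0}=0$, and then $t_{w+1,-1}=0$.

These two components are the sums $\sum\bar y_b\otimes\bar b$ over the vectors $b$ of weight $0$ and $-1$ respectively, where bars denote classes in $G_{w-\operatorname{wt}b}$ and $G_{\operatorname{wt}b}$. So every $y_b$ lies in $L_{w+1-\operatorname{wt}b}$, and $u'\in T_{w+1}$. ∎

**Lemma 3.4.** *Suppose that $\mathfrak g$ is $U$-noetherian. Let $w\ge2$, and let $V\subseteq B\cap T_w$ be an $\operatorname{ad}\mathfrak g$-stable $k$-subspace. Then $[\mathfrak i,V]\subseteq T_{w+1}$ for some ideal $\mathfrak i$ of finite codimension in $\mathfrak g$.*

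*Proof.* The right ideal $VB$ of $B$ is finitely generated, and $B=k+B_+$. So $VB/VB_+$ is finite-dimensional over $k$. Hence $V_1=V\cap VB_+$ is a $\mathfrak g$-submodule of finite codimension in $V$.

For $u\in V_1$ we have $[L,u]\subseteq T_w$, because $L=K\mathfrak g+L_0$. Lemma 3.3 gives $V_1\subseteq T_{w+1}$. Let $\mathfrak i$ be the kernel of the action of $\mathfrak g$ on $V/V_1$. ∎

### 3.3. Constructing quadratic elements

This subsection does not use noetherianity.

Let $\mathcal P(N,e)$ be the set of Lie polynomials
$$f(y_1,\dots,y_N;z_1,\dots,z_m)=\sum_{\sigma\in \mathfrak S_N}\operatorname{sgn}(\sigma)\,h(y_{\sigma(1)},\dots,y_{\sigma(N)};z_1,\dots,z_m),$$
where $h$ is a multilinear Lie monomial and $m\le e$. We call the $z_i$ *parameters*. Substituting elements of $L$ for them gives an alternating multilinear map $L^N\to L$. Let $\mathcal W(N,e)$ be the $K$-span of all maps obtained in this way.

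For $j\ge-1$, let $C_j$ be the space of linear functionals on $S$ that vanish on $S\cap L_{j+1}$. Put $C=\bigcup_jC_j$. This is a right $U$-module via $(\varphi a)(x)=\varphi(a\cdot x)$, where the dot denotes the adjoint action. For $j\ge c$ we have $C_j/C_{j-1}=G_j^*$.

The first step is to realize determinants using few parameters.

**Lemma 3.5.** *There are a continuous functional $\psi$ on $L$ and an integer $\kappa\geq 0$ with the following property. Given $N\geq 1$, integers $j_1,\dots,j_N\ge0$ and functionals $\varphi_i\in C_{j_i}$, there is $W\in\mathcal W(N,\sum_i j_i+\kappa N)$ such that*
$$\psi(W(y_1,\dots,y_N))=\det\big(\varphi_i(y_l)\big)\qquad\text{for all }y_1,\dots,y_N\in S.$$

*Proof.* By completeness, $S$ is the full dual of $C$. The annihilator in $S$ of a nonzero proper submodule of $C$ would thus be a nonzero closed ideal of $L$ properly contained in $S$. So $C$ is simple. It has countable dimension, and $K$ is uncountable and algebraically closed, so $\operatorname{End}_U(C)=K$ by Dixmier's form of Schur's lemma. By the Jacobson density theorem, an element of $U$ can send any finite linearly independent family in $C$ to any prescribed family.

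Since $S$ is not abelian, we can choose a continuous $\psi$ with $\psi([S,S])\ne0$. The form $\psi([x,y])$ vanishes when either argument lies in $L_j$ with $j$ large. So for $x,y\in S$,
$$\psi([x,y])=\sum_{i=1}^r\alpha_i(x)\beta_i(y),$$
where $r\ge1$ and each of $(\alpha_i)$ and $(\beta_i)$ is a linearly independent family in $C$. Choose $b\in U$ with $\beta_1b=\psi|_S$ and $\beta_ib=0$ for $i>1$. With $\alpha=\alpha_1$, we get
$$\psi([x,b\cdot y])=\alpha(x)\psi(y)\qquad(x,y\in S).\tag{3}$$

For $j\ge-1$ we have $C_{j+1}=C_j+C_jL$. Indeed, both spaces are finite-dimensional, and by (F2) both have annihilator $S\cap L_{j+2}$ in $S$. Also $C_{-1}$ is a finite-dimensional subspace of $C=\alpha U$. Hence there is a constant $\kappa_0$ such that every element of $C_j$ equals $\alpha a$ for some $a\in U$ of PBW degree at most $j+\kappa_0$.

Write $\varphi_i=\alpha a_i$ in this way, and choose $z\in S$ with $\psi(z)=1$. Put
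$$W(y)=\sum_\sigma\operatorname{sgn}(\sigma)\,\big[a_1\cdot y_{\sigma(1)},\ b\cdot\big[a_2\cdot y_{\sigma(2)},\ \dots\ b\cdot[a_N\cdot y_{\sigma(N)},\ b\cdot z]\dots\big]\big].$$
Repeated use of (3) gives the determinant formula. Now expand the $a_i$ and $b$ as linear combinations of products of elements of $L$. Each resulting term uses at most $\sum_i(j_i+\kappa_0)+N\deg b+1$ parameters. So $\kappa=\kappa_0+\deg b+1$ works. ∎

For $W,W'\in\mathcal W(N,e)$, define the shuffle product
$$(W*W')(y_1,\dots,y_{2N})=\sum_{|I|=N}\operatorname{sgn}(I,I^c)\,W(y_I)\,W'(y_{I^c})\in U,$$
where $I\subseteq\{1,\dots,2N\}$ and the arguments are listed in increasing order. It is alternating in all $2N$ arguments, in every characteristic.

Since $\dim L/L_{d_i}\le i-1$, every $2N$-dimensional subspace of $L$ has a basis with $y_i\in L_{d_i}$: choose $y_{2N},y_{2N-1},\dots$ in turn. Each parameter lies in $L_{-1}$. By alternation and (F1), we conclude:
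$$\text{if }s(2N)-2e\ge2,\text{ then all values of }W*W'\text{ lie in }T_2.\tag{4}$$

Put $q=\dim L/L_c$ and
$$e_N=d_{q+1}+\dots+d_{q+N+1}+\kappa N.$$

**Lemma 3.6.** *For every $N\ge1$ there are $W,W'\in\mathcal W(N,e_N)$ with $\delta\circ(W*W')\ne0$.*

*Proof.* Write $\mathcal W=\mathcal W(N,e_N)$ and $j_i=d_{q+i}\ge c$. For $1\le i\le N+1$, choose $\varphi_i\in C_{j_i}$ so that the classes $\bar\varphi_i\in G_{j_i}^*$ are linearly independent. By Lemma 3.5, the forms
$$\omega=\varphi_1\wedge\dots\wedge\varphi_N\qquad\text{and}\qquad\varphi_2\wedge\dots\wedge\varphi_{N+1}$$
are restrictions to $S^N$ of elements of $\psi\circ\mathcal W$. Hence
$$\dim\,(\psi\circ\mathcal W)|_{S^N}\ge2.\tag{5}$$

If some $y_i$ lies in $L_D$, then $W(y)\in L_{D-(N-1)-e_N}$ for every $W\in\mathcal W$. We may therefore fix $D>c$ such that
$$\psi(W(y))=0\quad\text{whenever }W\in\mathcal W\text{ and some }y_i\in L_D.\tag{6}$$

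*Claim. Some $W'\in\mathcal W$ does not vanish identically on $(L_D)^N$.*

Let $\partial$ act on multilinear forms by
$$(\eta\partial)(y)=\sum_i\eta(y_1,\dots,[\partial,y_i],\dots,y_N).$$
The span of the forms $\chi\circ W$, with $\chi\in L^*$ and $W\in\mathcal W$, is stable under this action. Indeed, by the Leibniz rule,
$$(\chi\circ W)\partial=(\chi\circ\operatorname{ad}\partial)\circ W-\chi\circ\dot W,$$
where $\dot W\in\mathcal W$ is obtained by applying $\operatorname{ad}\partial$ to each parameter in turn and summing. So it suffices to show that some $\omega\partial^m$ is nonzero on $(L_D)^N$.

Make $H=\bigoplus_{j\ge c}G_j^*$ a graded $K[t]$-module, with $t$ acting as $\partial$. By Lemma 3.2(a), $t$ acts injectively, so $H$ is free on a homogeneous basis. Thus $H^{\otimes N}$ is free over $K[t_1,\dots,t_N]$ on a multihomogeneous basis.

Apply Lemma 2.3 to a nonzero coordinate of the alternating tensor $\bar\omega=\bar\varphi_1\wedge\dots\wedge\bar\varphi_N$. For some $m$, the tensor $(t_1+\dots+t_N)^m\bar\omega$ then has a nonzero component $\xi$ in $G_{r_1}^*\otimes\dots\otimes G_{r_N}^*$, where all $r_i\ge D$ and $\sum r_i=m+j_1+\dots+j_N$.

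Expanding by the Leibniz rule writes $\omega\partial^m$ as a sum of terms in spaces $C_{r_1'}\otimes\dots\otimes C_{r_N'}$ with $\sum r_i'=\sum r_i$. Such a term vanishes on $L_{r_1}\times\dots\times L_{r_N}$ unless $r_i'\ge r_i$ for all $i$, that is, unless $r'=r$. So the restriction of $\omega\partial^m$ to this product is the nonzero form $\xi$. This proves the claim.

Fix $W'\in\mathcal W$ and $y'\in(L_D)^N$ with $W'(y')\ne0$. For $W\in\mathcal W$ and $y\in S^N$, equation (6) gives
$$(\psi\otimes\mathrm{id})\,\delta\big((W*W')(y,y')\big)=\psi(W(y))\,W'(y')+(-1)^N\psi(W'(y))\,W(y').$$
Suppose this always vanishes, and apply a functional that takes the value $1$ on $W'(y')$. We find that on $S^N$ every $\psi\circ W$ is a scalar multiple of $\psi\circ W'$. This contradicts (5). ∎

**Lemma 3.7.** *There is an $\operatorname{ad}\mathfrak g$-stable $k$-subspace $V\subseteq B\cap T_2$ with $\delta(V)\ne0$.*

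*Proof.* By the upper bound in (1), $e_N\le s(N)+O(N)$. On the other hand, $(s(2N)-2s(N))/N$ is unbounded above. Otherwise $s(2^r)/2^r$ would grow at most linearly in $r$, whereas the lower bound in (1) makes it grow exponentially. So we can fix $N$ with $s(2N)-2e_N\ge2$.

By Lemma 3.6 and bilinearity, there are $f,f'\in\mathcal P(N,e_N)$ such that $\delta\circ p$ is not identically zero on $L$, where $p=f*f'$. Here $f$ and $f'$ are given disjoint sets of parameters, so that $p$ is multilinear in all its variables.

Let $V$ be the $k$-span of the values of $p$ with all variables in $\mathfrak g$. It lies in $B$, it lies in $T_2$ by (4), and it is $\operatorname{ad}\mathfrak g$-stable by the Leibniz rule.

Choose $r$ such that $\delta\circ p$ is nonzero modulo $F_r$. Modulo $F_r$, this $K$-multilinear map depends only on its arguments modulo $L_j$, for some large $j$. Since $L=K\mathfrak g+L_j$, it is nonzero on some arguments from $\mathfrak g$. Hence $\delta(V)\ne0$. ∎

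### 3.4. Proof of Proposition 3.1

Suppose that $\mathfrak g$ is $U$-noetherian. It is infinite-dimensional because $K\mathfrak g$ is dense. The ideal $\mathfrak s=\mathfrak g\cap S$ has finite codimension in $\mathfrak g$, by Lemma 2.2(a) applied to $\mathfrak g/\mathfrak s\subseteq L/S$. In particular $\mathfrak s\neq 0$.

Take $V$ from Lemma 3.7, and put $V'=[\mathfrak s,V]$, a $\mathfrak g$-submodule of $V$. If $\delta(V')=0$, then (2) gives
$$S\cdot\delta(V)\subseteq L_r\cdot F_2\subseteq F_{r+2}\quad\text{for all }r\ge0.$$
Then $\delta(V)$ consists of $S$-invariants, contrary to Lemma 3.2(c). So $\delta(V')\ne0$, and there is a largest $w\ge2$ with $V'\subseteq T_w$.

By Lemma 3.4, there is an ideal $\mathfrak i$ of finite codimension in $\mathfrak g$ with $[\mathfrak i,V']\subseteq T_{w+1}$. Intersecting with $\mathfrak s$, we may assume that $\mathfrak i\subseteq\mathfrak s$. The ideal $\mathfrak j=[\mathfrak i,\mathfrak i]$ is nonzero, since $\mathfrak i$ is infinite-dimensional and so cannot be abelian. By the Jacobi identity,
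$$[\mathfrak j,V]\subseteq[\mathfrak i,[\mathfrak i,V]]\subseteq[\mathfrak i,V']\subseteq T_{w+1}.$$
Using (2) once more,
$$V'\subseteq[S,V]\subseteq K[\mathfrak j,V]+[L_w,T_2]\subseteq T_{w+1}.$$
This contradicts the choice of $w$. ∎

## 4. Proof of Theorem A

**Step 1.** *If $\mathfrak g$ is $U$-noetherian, then every subalgebra $\mathfrak h\subseteq\mathfrak g_K$ of finite codimension contains an ideal of finite codimension in $\mathfrak g$.*

Extending $K$ changes neither the codimension of $\mathfrak h$ nor $\mathfrak h\cap\mathfrak g$. So assume that $K$ is uncountable and algebraically closed. We induct on the codimension of $\mathfrak h$, for all $\mathfrak g$ simultaneously. Codimension zero is trivial.

Choose a maximal proper subalgebra $\mathfrak m\supseteq\mathfrak h$ of $\mathfrak g_K$, and define
$$\mathfrak m_{-1}=\mathfrak g_K,\qquad\mathfrak m_0=\mathfrak m,\qquad\mathfrak m_{j+1}=\{x\in\mathfrak m_j:[\mathfrak g_K,x]\subseteq\mathfrak m_j\}\quad(j\geq 0).$$
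The Jacobi identity and induction on $i+j$ give $[\mathfrak m_i,\mathfrak m_j]\subseteq\mathfrak m_{i+j}$. For $j\geq 0$, the space $\mathfrak m_j/\mathfrak m_{j+1}$ embeds in $\operatorname{Hom}(\mathfrak g_K/\mathfrak m,\mathfrak m_{j-1}/\mathfrak m_j)$, so every $\mathfrak m_j$ has finite codimension.

The completion $L=\varprojlim\mathfrak g_K/\mathfrak m_j$ has the same associated graded algebra as $\mathfrak g_K$, and it satisfies (F1) and (F2). Its subalgebra $L_0$ is maximal, since a subalgebra strictly between $L_0$ and $L$ would pull back to one strictly between $\mathfrak m$ and $\mathfrak g_K$. The image of $\mathfrak g$ in $L$ is $U$-noetherian and has dense $K$-span. By Proposition 3.1, $L$ is finite-dimensional over $K$.

By Lemma 2.2(a), the kernel $\mathfrak g'$ of $\mathfrak g\to L$ has finite codimension in $\mathfrak g$. Since $\mathfrak g'_K\subseteq\mathfrak m$,
$$\dim\mathfrak g'_K/(\mathfrak h\cap\mathfrak g'_K)\le\dim\mathfrak m/\mathfrak h<\dim\mathfrak g_K/\mathfrak h.$$
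By induction, $\mathfrak h$ contains an ideal of finite codimension in $\mathfrak g'$. Lemma 2.2(c) completes Step 1.

**Step 2.** *Uniformity.*

Let $\mathcal I$ be the set of ideals of finite codimension in $\mathfrak g$, and suppose that Theorem A fails for $n$. For each $\mathfrak i\in\mathcal I$, choose a field $K_{\mathfrak i}\supseteq k$ and a subalgebra $\mathfrak h_{\mathfrak i}\subseteq\mathfrak g_{K_{\mathfrak i}}$ of codimension at most $n$ with $\mathfrak i\not\subseteq\mathfrak h_{\mathfrak i}$.

The set $\mathcal I$ is closed under finite intersections. So some ultrafilter $\mathcal U$ on $\mathcal I$ contains all the sets $\{\mathfrak i:\mathfrak i\subseteq\mathfrak j\}$ for $\mathfrak j\in\mathcal I$. Let $K=\prod_{\mathcal U}K_{\mathfrak i}$ be the ultraproduct. Let $\mathfrak h$ be the preimage of $\prod_{\mathcal U}\mathfrak h_{\mathfrak i}$ under the natural homomorphism $\mathfrak g_K\to\prod_{\mathcal U}\mathfrak g_{K_{\mathfrak i}}$.

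An ultraproduct of vector spaces of dimension at most $n$ has dimension at most $n$. So $\mathfrak h$ has codimension at most $n$, and by Step 1 it contains some $\mathfrak j\in\mathcal I$.

Each element of $\mathfrak j$ therefore lies in $\mathfrak h_{\mathfrak i}$ for $\mathcal U$-almost all $\mathfrak i$. Since $\mathfrak j$ is finitely generated as a Lie algebra, $\mathfrak j\subseteq\mathfrak h_{\mathfrak i}$ for almost all $\mathfrak i$. Also $\mathfrak i\subseteq\mathfrak j$ for almost all $\mathfrak i$. Hence $\mathfrak i\subseteq\mathfrak h_{\mathfrak i}$ for some $\mathfrak i$, a contradiction. ∎

## 5. Proofs of Theorems B and C

### Theorem B when $A$ is PI

Let $a_1,\dots,a_r$ generate $A$, and let $\mathfrak g\subseteq\operatorname{Der}(A)$ be $U$-noetherian. We show that $\mathfrak g$ is finite-dimensional.

Take $\rho:A\to M_d(K)$ with nilpotent kernel, as in (P2). Let $\mathfrak a$ be the kernel of its extension to $A_K=K\otimes_kA$. The set
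$$\{X\in\mathfrak g_K:X(A_K)\subseteq\mathfrak a\}$$
is a subalgebra. It has finite codimension, because it is the kernel of the map $X\mapsto(Xa_i+\mathfrak a)_i\in(A_K/\mathfrak a)^r$. By Theorem A, there is an ideal $\mathfrak g'$ of finite codimension in $\mathfrak g$ with $\mathfrak g'(A)\subseteq\ker\rho$.

Let $X_1,\dots,X_m$ generate $\mathfrak g'$, and let $I$ be the ideal of $A$ generated by the elements $X_j(a_i)$. It is nilpotent and finitely generated. The derivations mapping $A$ into $I$ form a Lie algebra containing the $X_j$, so $\mathfrak g'(A)\subseteq I$. By the Leibniz rule, $\mathfrak g'$ acts on $I/I^2$ by $A$-bimodule endomorphisms.

Now $I/I^2$ is a finitely generated right module over $\Lambda=A^{\mathrm{op}}\otimes A$. Its endomorphism ring is a quotient of a subalgebra of a matrix algebra over $\Lambda$, so it is PI by (P3). By Lemma 2.2(b), the kernel $\mathfrak g''$ of this action has finite codimension in $\mathfrak g'$.

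We have $\mathfrak g''(I^j)\subseteq I^{j+1}$ for all $j\ge0$, where $I^0=A$. So $\mathfrak g''$ is nilpotent, hence finite-dimensional. Therefore $\mathfrak g$ is finite-dimensional. ∎

### The remaining assertions of Theorem B

**Lemma 5.1.** *Let $A$ be affine with centre $Z$, and suppose that $\operatorname{Inn}(A)\cong A/Z$ is $U$-noetherian. Then $\mathfrak c=\{z\in Z:z[A,A]=0\}$ is an ideal of finite codimension in $A$.*

*Proof.* If $z\in\mathfrak c$ and $a\in A$, then $za$ is central and kills $[A,A]$. So $\mathfrak c$ is an ideal of $A$. If $a_1,\dots,a_r$ generate $A$, then $\mathfrak c=\{z\in Z:za_i\in Z\text{ for all }i\}$. Each $(Za_i+Z)/Z$ is an abelian subalgebra of $A/Z$, so it is finite-dimensional. Hence $\dim Z/\mathfrak c<\infty$.

As a Lie algebra, $R=A/\mathfrak c$ is thus an extension of $A/Z$ by a finite-dimensional ideal. So $R$ satisfies the ascending chain condition on Lie subalgebras, and its solvable Lie subalgebras are finite-dimensional. One-sided ideals are Lie subalgebras, so $R$ is noetherian. Its prime radical $J$ is nilpotent, hence finite-dimensional.

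Commutative subalgebras of $R/J$ have solvable preimages in $R$, so they are finite-dimensional. In particular $R/J$ is algebraic over $k$, and its regular elements are units. By Goldie's theorem, $R/J$ is a finite product of matrix rings over division rings. Each of these division rings has a maximal subfield that is finite-dimensional over $k$, so it is itself finite-dimensional [La, Theorem 15.8]. Hence $\dim R<\infty$. ∎

Suppose that $\mathfrak g\supseteq\operatorname{Inn}(A)$ is $U$-noetherian. By Lemma 5.1, $A$ is a finite module over its centre, so it is PI. By the PI case, $\mathfrak g$ is finite-dimensional.

For the last assertion of Theorem B, it now suffices to show that $\dim A=\infty$ implies $\dim\operatorname{Der}(A)=\infty$. We may assume that $\operatorname{Inn}(A)$ is finite-dimensional. Then Lemma 5.1 applies, and $A$ is noetherian by the Artin–Tate lemma.

So $\mathfrak c$ is an infinite-dimensional, finitely generated module over the affine commutative algebra $\bar A=A/A[A,A]A$. It therefore has an associated prime $P$ such that $E=\bar A/P$ is infinite-dimensional. Since $\mathfrak c$ is central, this gives an embedding of $A$-bimodules $E\hookrightarrow\mathfrak c\subseteq A$. Composing with $A\twoheadrightarrow E$ and with this embedding gives a linear injection $\operatorname{Der}(E)\to\operatorname{Der}(A)$.

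The field $\operatorname{Frac}E$ is finitely generated and not algebraic over $k$, so it has a nonzero $k$-derivation. Clearing denominators shows that $\operatorname{Der}(E)\ne0$. As a nonzero torsion-free $E$-module, $\operatorname{Der}(E)$ is infinite-dimensional. This completes the proof of Theorem B. ∎

### Proof of Theorem C

In each case, suppose that $\mathfrak g$ is $U$-noetherian. We show that it is finite-dimensional.

(1) Let $\mathfrak h$ be the kernel of the $F$-linear map $\mathfrak g_F\to F\mathfrak g$. It has finite codimension, and $\mathfrak h\cap\mathfrak g=0$. To see that it is a subalgebra, suppose that $\sum f_iX_i=0$ and $\sum h_jY_j=0$ in $\operatorname{Der}(F)$, with $X_i,Y_j\in\mathfrak g$. Bracketing the first relation with $Y_j$ gives $\sum_if_i[X_i,Y_j]=\sum_iY_j(f_i)X_i$. Hence
$$\sum_{i,j}f_ih_j[X_i,Y_j]=\sum_i\Big(\sum_jh_jY_j(f_i)\Big)X_i=0.$$
By Theorem A, the zero ideal has finite codimension in $\mathfrak g$.

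(2) Let $n$ be the dimension of the manifold. The elements of $\mathfrak g$ vanishing at a given point form a subalgebra of codimension at most $n$. So the elements of $\mathfrak g(n)$ vanish at every point, and $\mathfrak g(n)=0$.

(3) The map $x\mapsto\{x,-\}$ has abelian kernel, and its image is finite-dimensional by Theorem B.

(4) By Theorem A, the given subalgebra contains an ideal of finite codimension in $\mathfrak g$. This ideal is proper, so it is zero. ∎
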